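# From subharmonic to harmonic minorants: the exact loss, and the weights for which zero subsets are zero sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khabibullin proved that if $M-u$ has a subharmonic minorant, then $N-u$ has a harmonic minorant for a certain larger weight $N$ built from $M$ and an auxiliary kernel. We determine exactly which $N$ work on every plane domain with a Green function. If such a domain is finitely connected, one can take $N=M$ if and only if the gap between $M$ and its local circle means has a harmonic majorant. We deduce criteria for every subset of a zero set to be a zero set. For radially weighted Bergman spaces this happens exactly for doubling weights. For entire functions with $\log|f|\le(\log^+|z|)^\beta+O(1)$, $\beta\ge1$, it happens exactly for $\beta\le3$.

## 1. Known results and new results

Throughout, $\Omega\subset\mathbb C$ is a domain containing $0$. Subharmonic functions are not identically $-\infty$, and $\nu_u=\Delta u/2\pi$. The weight $M$ is subharmonic on $\Omega$ and bounded near $0$. We write $g_D=g_D(\cdot,0)$ for the Green function of $D$, extended by zero.

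Let $\operatorname{Hol}(\Omega;M)$ be the space of holomorphic $f$ with $|f|\le C_fe^M$. Zeros are counted with multiplicity. A *zero set* for a space is the zero sequence of a nonzero member, and a *zero subset* is a subsequence of a zero set. The space is *hereditary* if every zero subset is a zero set.

Consider two hypotheses on a subharmonic function $u$.

**(Z)** $u(0)>-\infty$, and there are a constant $C$ and a domain $\Omega_0\Subset\Omega$ containing $0$, with $M$ bounded near $\overline{\Omega}_0$, such that $\int g_D\,d\nu_u\le\int g_D\,d\nu_M+C$ for every domain $D\supset\Omega_0$ that is a finite union of discs relatively compact in $\Omega$.

**(S)** $u+v\le M$ for some subharmonic $v$.

### Previous results

A *kernel* is a Borel function $k(\zeta,z)=\log|z-\zeta|+h_\zeta(z)$, defined for $\nu_M$-almost every $\zeta$, with $h_\zeta$ harmonic in $\Omega$. Suppose $Q\in L^1_{\rm loc}(\Omega)$ satisfies
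$$Q(z)\ge\int\big(k(\zeta,0)-k(\zeta,z)\big)^+d\nu_M(\zeta)\quad\text{a.e.}\tag{1}$$
Under a further convergence assumption on $k$, the Main Theorem of Khabibullin [K1] (see also [K2]) says that (Z) or (S) gives a harmonic $h$ with
$$u+h\le M^{(\sigma)}+Q^{(\sigma)}.$$
The superscript denotes averaging over discs of a prescribed continuous radius $0<\sigma(z)<\operatorname{dist}(z,\partial\Omega)$.

Kudasheva and Khabibullin [KK] developed this for weights of moderate growth in the disc. Khabibullin and Menshikova [KM] gave dual criteria for a single difference $M-u$ to have a harmonic, or a subharmonic, minorant.

Heredity is known under various sufficient conditions. Horowitz [H] proved it for the classical Bergman spaces; see also Luecking [L]. By [K1, Theorem 0.1], $\operatorname{Hol}(\mathbb D;M)$ is hereditary for radial $M$ with
$$\int_r^1(1-t)\,dM(t)=O(1-r).\tag{2}$$
Korhonen and Rättyä [KR], extending [PR], proved heredity for Bergman spaces with doubling radial weights and with weights of Bekollé–Bonami type. It fails for the Fock space [Zh] and for the coefficient spaces $\ell^p_A$, $1\le p<2$ [ACP]. To my knowledge, none of the sufficient conditions above was known to be necessary.

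### New results

Let $\mathcal P$ be the class of functions $V$ on $\mathbb C\setminus\{0\}$ that vanish outside a compact subset of $\Omega$ and for which $V(\zeta)+\log|\zeta|$ extends to a finite continuous subharmonic function on $\mathbb C$. These are Arens–Singer potentials. Let $\mu_V$ be the Riesz measure of that extension, and let $\mathcal P_b$ be the subclass where $\mu_V$ has bounded density. For $N\in L^1_{\rm loc}(\Omega)$ put
$$\gamma(M,N)=\sup_{V\in\mathcal P_b}\Big(\int V^+d\nu_M-\int N\,d\mu_V\Big).$$
A *piece* of $M$ is a subharmonic $u$ with $\nu_u=\nu_M|_E$ for a Borel set $E$. Pieces exist for every $E$, and they satisfy both (Z) and (S).

**Theorem 1 (exact form of the Main Theorem).** *Let $\Omega$ be arbitrary and $N\in L^1_{\rm loc}(\Omega)$.*

*(a) If $\gamma(M,N)<\infty$, then for every $u$ satisfying (Z) or (S) there is a harmonic $h$ with*
$$u+h\le N\quad\text{a.e.}\tag{3}$$

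*(b) For $c\in\mathbb R$, we have $\gamma(M,N)\le c$ if and only if (3) is solvable with $(u+h)(0)\ge-c$ for every piece $u$.*

*(c) If $\Omega$ has a Green function and (3) is solvable for every piece, then $\gamma(M,N)<\infty$.*

*(d) For every kernel and every $Q$ as in (1), $\gamma(M,M+Q)\le-M(0)$.*

Parts (a) and (d) give $u+h\le M+Q$ a.e. Averaging recovers the Main Theorem of [K1], with $h$ independent of $\sigma$. By (c), on domains with a Green function the condition in (a) is necessary and sufficient, under either hypothesis.

Next we identify the weights for which there is no loss. Put $\delta(z)=\operatorname{dist}(z,\partial\Omega)$, or $\delta(z)=1+|z|$ if $\Omega=\mathbb C$. Define
$$J_M(z)=\frac1{2\pi}\int_0^{2\pi}M\big(z+\tfrac12\delta(z)e^{i\theta}\big)\,d\theta-M(z).$$

**Theorem 2.** *Let $\Omega$ be finitely connected and have a Green function. The following are equivalent.*

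1. *For every $u$ satisfying (S) there is a harmonic $h$ with $u+h\le M$.*
2. *The same holds for every $u$ satisfying (Z).*
3. *$J_M$ has a harmonic majorant in $\Omega$.*

*The equivalence fails for some infinitely connected subdomains of $\mathbb D$.*

Call $M$ *finitely generated* if $M=\log(|f_1|+\dots+|f_n|)+O(1)$ for holomorphic $f_j$ without common zeros. Every radial subharmonic weight on $\mathbb D$ is finitely generated [AD1].

**Theorem 3.** *Let $\Omega$ be simply connected.*

*(a) Let $\Omega\ne\mathbb C$, and let $N$ be continuous or subharmonic. If $\gamma(M,N)<\infty$, every zero subset for $\operatorname{Hol}(\Omega;M)$ is a zero set for $\operatorname{Hol}(\Omega;N)$.*

*(b) If $\Omega\neq\mathbb C$ and $J_M$ has a harmonic majorant, then $\operatorname{Hol}(\Omega;M)$ is hereditary.*

*(c) If $\Omega=\mathbb C$ and $J_M(z)\le C\log(2+|z|)$, then $\operatorname{Hol}(\mathbb C;M)$ is hereditary.*

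*For finitely generated $M$, all three converses hold.*

**Corollary.** *For radial $M$ on $\mathbb D$, condition (2) is necessary and sufficient for heredity. For $\beta\ge1$, the space $\operatorname{Hol}(\mathbb C;(\log^+|z|)^\beta)$ is hereditary if and only if $\beta\le3$.*

Finally, let $\omega\ge0$ be an integrable radial weight on $\mathbb D$ with $\widehat\omega(r)=\int_r^1\omega(s)\,ds>0$ for $r<1$. Let $A^p_\omega$ be the space of holomorphic functions in $L^p(\omega\,dA)$.

**Theorem 4.** *For $0<p<\infty$, the space $A^p_\omega$ is hereditary if and only if*
$$\widehat\omega(r)\le C\,\widehat\omega\Big(\frac{1+r}2\Big),\qquad \tfrac12\le r<1.\tag{4}$$

Sufficiency is [KR, Theorems 1 and 5]. The new part is necessity, which requires no regularity of $\omega$.

The duality method and the passage from $V$ to $V^+$ are Khabibullin's. The main new tools are test functions with large negative part, together with arguments that turn them into counterexamples.

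## 2. Test functions

For $V\in\mathcal P$, the distribution $\Delta V/2\pi$ is $\mu_V$ minus the unit mass at $0$. So $\mu_V$ is a probability measure with compact support in $\Omega$. For subharmonic $u$ with $u(0)>-\infty$ we have the Poisson–Jensen formula
$$\int u\,d\mu_V=u(0)+\int V\,d\nu_u.\tag{5}$$
It is immediate for smooth $u$ and follows in general by mollification. We also use the following facts.

- If $V\in\mathcal P$, then $V^+\in\mathcal P$. If $V$ is compactly supported in a domain $G$ with a Green function, then $V\le g_G$ by the maximum principle.
- If $D\Subset\Omega$ is smoothly bounded and contains $0$, then $g_D\in\mathcal P$, and its measure is harmonic measure at $0$.
- Mollifying $V+\log|\zeta|$ approximates $V\in\mathcal P$ uniformly by members of $\mathcal P_b$ supported in a fixed compact subset of $\Omega$.
- Let $\mu\ge0$ have bounded density and compact support in $\Omega$, and suppose $\int h\,d\mu=h(0)$ for all harmonic $h$. Then $\mu=\mu_V$ for $V(\zeta)=\int\log|1-z/\zeta|\,d\mu(z)$, and $V\in\mathcal P_b$. Indeed, expanding the logarithm shows that $V$ vanishes near $\infty$ and near each point outside $\Omega$.

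The first lemma is a version without smoothing of the duality in [K1, KM].

**Lemma 1.** *Let $u$ be subharmonic with $u(0)>-\infty$, and let $c\in\mathbb R$. Then (3) is solvable with $(u+h)(0)\ge-c$ if and only if $\int V\,d\nu_u-\int N\,d\mu_V\le c$ for all $V\in\mathcal P_b$.*

*Proof.* Necessity follows from (5). For sufficiency put $F=N-u+u(0)+c$, so that $\int F\,d\mu_V\ge0$ for all $V\in\mathcal P_b$. Consider the convex cone
$$\mathcal C=\{h+q:\ h\text{ harmonic},\ h(0)=0,\ 0\le q\in L^1_{\rm loc}\}.$$
It is closed in $L^1_{\rm loc}$. Indeed, if $h_j+q_j$ converges, then $h_j^+$ is bounded in $L^1_{\rm loc}$. Hence the $h_j$ are locally uniformly bounded above, and Harnack's inequality gives a locally uniformly convergent subsequence.

If $F\notin\mathcal C$, the Hahn–Banach theorem gives a bounded compactly supported $\rho$ with $\int\rho F\,dA<0$ and $\int\rho f\,dA\ge0$ for all $f\in\mathcal C$. Then $\rho\ge0$, and $\rho$ annihilates the harmonic functions that vanish at $0$. After normalisation $\rho\,dA=\mu_V$ for some $V\in\mathcal P_b$, a contradiction.

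So $F\ge h_0$ a.e. for a harmonic $h_0$ with $h_0(0)=0$. Take $h=h_0-u(0)-c$. ∎

The second lemma is essentially in [K1, §3], where it rests on a theorem of Cole and Ransford. We give a direct proof.

**Lemma 2.** *If $u$ satisfies (Z), there is a constant $C$ such that*
$$\int W\,d\nu_u\le\int W\,d\nu_M+C\qquad\text{for all }W\in\mathcal P\text{ with }W\ge0.\tag{6}$$

*Proof.* By exhaustion and dominated convergence, the inequality in (Z) holds for all smoothly bounded domains $D\Subset\Omega$ containing $\overline\Omega_0$. By (5), a bounded change of $M$ affects only the constants in this statement and in (6). After a Poisson modification we may therefore assume that $M$ is harmonic in an open set $U\supset\overline\Omega_0$. Put $\tau=\nu_u-\nu_M$. A second exhaustion gives
$$\int g_D\,d\tau\le C\quad\text{for all domains $D$ with }\overline\Omega_0\subset D\Subset\Omega.\tag{7}$$

Fix $W$, a number $\eta>0$, and a smoothly bounded domain $G\Subset\Omega$ containing $\overline\Omega_0\cup\operatorname{supp}W$. Restrict $\tau^+$ and $\tau^-$ to disjoint compact sets $K_1\subset G\setminus\{0\}$ and $K_2\subset G\setminus U$, chosen so that the resulting measures $\tau_1,\tau_2$ satisfy
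$$\int g_G\,d|\tau-\tau_1+\tau_2|<\eta.$$
Take $\varepsilon$ so small that the closed $\varepsilon$-neighbourhoods of $K_1$ and $K_2$ are disjoint subsets of $G\setminus\{0\}$, and the second misses $\overline\Omega_0$. Let $\tau^\varepsilon=\tau_1^\varepsilon-\tau_2^\varepsilon$ be the radial mollification at scale $\varepsilon$, and let $\varphi$ be its Green potential in $G$.

Let $s$ be the largest subharmonic minorant of $\varphi$ in $G$. It is at least the Green potential of $-\tau_2^\varepsilon$, so it tends to $0$ at $\partial G$. Poisson modification shows that $s$ is harmonic on the open set $\{s<\varphi\}$, and also on any open set where $\varphi$ is superharmonic. Thus $\nu_s$ is supported in the compact set
$$A=\{s=\varphi\}\cap\operatorname{supp}\tau_2^\varepsilon.$$
Since $s|_A$ is continuous, $s$ is continuous by the continuity principle for potentials.

Let $D$ be the component of $G\setminus A$ containing $\overline\Omega_0$, and let $\omega_D$ be its harmonic measure at $0$. As $s=\varphi$ on $\partial D$,
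$$\varphi(0)-\int W\,d\tau^\varepsilon=\int\varphi\,d\mu_W\ge\int s\,d\mu_W\ge s(0)=\int\varphi\,d\omega_D=\varphi(0)-\int g_D\,d\tau^\varepsilon.$$
The function $g_D$ is harmonic, possibly zero, on each $\varepsilon$-disc centred in $K_1$. Its upper regularisation is subharmonic off $0$ and equals $g_D$ a.e. Hence
$$\int g_D\,d\tau_1^\varepsilon=\int g_D\,d\tau_1,\qquad \int g_D\,d\tau_2^\varepsilon\ge\int g_D\,d\tau_2.$$
Together with (7), this gives $\int W\,d\tau^\varepsilon\le C+\eta$. Letting $\varepsilon\to0$ and using $W\le g_G$, we get $\int W\,d\tau\le C+2\eta$. ∎

## 3. Proof of Theorem 1

Write $\nu=\nu_M$.

**(a)** Under (S), replace $u$ and $v$ by their Poisson modifications in a small disc about $0$, and subtract a constant from $v$. This preserves (S) and only increases $u$. So we may assume that $u(0)$ and $v(0)$ are finite. Integrating $u+v\le M$ against $\mu_W$ and using (5) then gives (6). Under (Z), inequality (6) is Lemma 2.

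In both cases, for $V\in\mathcal P_b$,
$$\int V\,d\nu_u\le\int V^+d\nu_u\le\int V^+d\nu+C\le\int N\,d\mu_V+\gamma(M,N)+C.$$
Now apply Lemma 1.

**(b)** For Borel sets $E$ put
$$b(E)=\sup_{V\in\mathcal P_b}\Big(\int_EV\,d\nu-\int N\,d\mu_V\Big).$$
Then $\gamma(M,N)=\sup_Eb(E)$, and Lemma 1 gives the claim.

**(c)** Choose a continuous $w>0$ on $\Omega$ with $\int w\,d\nu<\infty$. The Borel sets modulo $\nu$-null sets form a complete metric space with distance $\int_{E\triangle E'}w\,d\nu$. Each $V\in\mathcal P_b$ is $\nu$-integrable, so $b$ is lower semicontinuous on this space. It is finite everywhere by hypothesis and Lemma 1.

By Baire's theorem, $b\le n$ on some ball, with centre $E_0$ say. Hence there is a compact $K\subset\Omega$ such that
$$b\big(E\cup(E_0\cap K)\big)\le n\qquad\text{for all Borel }E\subset\Omega\setminus K.$$
For such $E$, Lemma 1 gives a subharmonic $u$ with Riesz measure $\nu|_{E\cup(E_0\cap K)}$, with $u\le N$ a.e. and $u(0)\ge-n$. Let $p$ be the Green potential of $\nu|_{E_0\cap K}$. Then $u+p$ agrees a.e. with a subharmonic $\tilde u\ge u$ whose Riesz measure is $\nu|_E$, and $\tilde u\le N+p$ a.e.

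Fix a compact neighbourhood $K'\subset\Omega$ of $K$. Off $K'$, the function $p$ is bounded. On $K'$, the sub-mean inequality bounds $\tilde u$ above independently of $E$. Also $N$ is essentially bounded below on $K'$, because the hypothesis for the empty set gives it a harmonic minorant. Thus $\tilde u\le N+C$ a.e., and so $b(E)\le n+C$, with $C$ independent of $E$.

Given $V\in\mathcal P_b$, take $E=\{V>0\}\setminus K$. Since $V^+\le g_\Omega$,
$$\int V^+d\nu-\int N\,d\mu_V\le n+C+\int_Kg_\Omega\,d\nu<\infty.$$

**(d)** By (5), $V(\zeta)=\int(k(\zeta,z)-k(\zeta,0))\,d\mu_V(z)$. Tonelli's theorem and (1) give
$$\int V^-d\nu\le\int Q\,d\mu_V.\tag{8}$$
Add the identity $\int V\,d\nu=\int M\,d\mu_V-M(0)$. ∎

## 4. Proof of Theorem 2

An a.e. inequality between subharmonic functions holds everywhere. So by Theorem 1 and (5), each of statements 1 and 2 is equivalent to
$$\sup_{V\in\mathcal P}\int V^-d\nu<\infty,\qquad \nu=\nu_M.\tag{9}$$
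Statement 1 with $u=0$ shows that $M$ is locally bounded. Statement 3 does too, since the circle means in $J_M$ are locally bounded. We may therefore assume that $M$ is locally bounded.

### 4.1. Reduction to circle domains

For $0<\varepsilon<1$ put
$$J^\varepsilon_\nu(z)=\int\log^+\frac{\varepsilon\delta(z)}{|\zeta-z|}\,d\nu(\zeta).$$
Jensen's formula gives $J_M=J_\nu^{1/2}$. If $J_\nu^\varepsilon\le H$ with $H$ harmonic, then $\nu(D(z,\varepsilon\delta(z)/e))\le H(z)$. A covering argument and Harnack's inequality then give, for every $\theta<1$,
$$\nu\big(D(z,\theta\delta(z))\big)\le CH(z),\qquad J_\nu^\theta\le CH.\tag{10}$$
So the existence of a harmonic majorant does not depend on $\varepsilon$.

If $T$ is a conformal map between proper subdomains of $\mathbb C$, Koebe's estimates give
$$\frac{|T\zeta-Tz|}{\delta(Tz)}\le16\,\frac{|\zeta-z|}{\delta(z)}\qquad\text{for }|\zeta-z|\le\delta(z)/2.$$
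Hence statement 3 is conformally invariant, as is statement 1. By Koebe's circle domain theorem we may assume that $\Omega$ is $\mathbb D$ with finitely many disjoint closed discs and points removed.

### 4.2. Sufficiency

**Lemma 3.** *Let $\nu$ be a positive Radon measure on $\mathbb D$ or $\mathbb C$ with no atom at $0$. Write $Q_k$ for the integral in (1) formed with $\nu$.*

*(i) On $\mathbb D$, if $J_\nu^{1/2}\le H$ with $H$ harmonic, there is a kernel with $Q_k\le CH$.*

*(ii) On $\mathbb C$, if $J_\nu^{1/2}\le C\log(2+|z|)$, then $k=\log|z-\zeta|$ has $Q_k\le C'\log(2+|z|)$.*

*Proof.* (i) We use Luecking's kernel [L]. Put
$$w=\frac{\zeta-z}{1-\bar\zeta z},\qquad k(\zeta,z)=\log|w|-\operatorname{Re}(\bar\zeta w),\qquad\Lambda(t)=\log\frac1t-\frac{1-t^2}2.$$
Since $\Lambda\ge0$ on $(0,1]$,
$$k(\zeta,0)-k(\zeta,z)=\Lambda(|w|)-\Lambda(|\zeta|)-\tfrac12|w-\zeta|^2\le\Lambda(|w|).$$
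We have $\delta(z)\le|1-\bar\zeta z|\le2\delta(z)+|\zeta-z|$. So $|w|\ge1/5$ when $|\zeta-z|\ge\delta(z)/2$, and $2|\zeta-z|/(5\delta(z))\le|w|\le1/2$ otherwise. In both cases
$$\Lambda(|w|)\le\log^+\frac{\delta(z)}{2|\zeta-z|}+C(1-|w|^2)^2.$$
The first term has $\nu$-integral $J^{1/2}_\nu(z)\le H(z)$. For the second, let $\phi_z(\xi)=(z-\xi)/(1-\bar z\xi)$. Then
$$(1-|w|^2)^2=(1-|\zeta|^2)^2|\phi_z'(\zeta)|^2\le C\int_{D(\zeta,\delta(\zeta)/4)}|\phi_z'|^2dA.$$
If $\xi\in D(\zeta,\delta(\zeta)/4)$, then $\zeta\in D(\xi,\delta(\xi)/3)$. By Tonelli's theorem and (10), the $\nu$-integral of the second term is at most
$$C\int_{\mathbb D}H|\phi_z'|^2dA=C\int_{\mathbb D}H\circ\phi_z\,dA=C\pi H(z).$$

(ii) A covering argument gives $\nu\{t\le|\zeta|\le2t\}\le C\log(2+t)$ for $t\ge1$. The integrand $\log^+(|\zeta|/|z-\zeta|)$ vanishes for $|\zeta|\le|z|/2$. It is at most $2|z|/|\zeta|$ for $|\zeta|\ge2\delta(z)$. In between, it is at most $\log^+\frac{\delta(z)}{2|\zeta-z|}+\log4$. Sum over dyadic annuli. ∎

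Assume statement 3. Write $\nu=\nu_0+\sum_i\nu_i$, where $\nu_0$ has compact support in $\Omega$ and $\nu_i$ is the restriction of $\nu$ to a thin collar of the $i$-th boundary component. It suffices to find, for each summand, a kernel whose $Q_k$ has a harmonic majorant in $\Omega$. Then (8) and (5) give (9).

For $\nu_0$, the kernel $\log|z-\zeta|$ gives a bounded $Q_k$, because $\Omega$ is bounded and $M$ is locally bounded.

For $\nu_i$, fill in all the other complementary components, and map the resulting domain onto $\mathbb D$ or $\mathbb C$ by a Möbius map fixing $0$. Compute $J^{1/2}_{\nu_i}$ relative to $\mathbb D$ or $\mathbb C$. It is locally bounded. By §4.1, near $\partial\mathbb D$ or $\infty$ it is dominated by a positive harmonic function $H$ on the image of $\Omega$.

In the disc case, the Laurent decomposition shows that near $\partial\mathbb D$ the function $H$ differs by a bounded function from a harmonic function on $\mathbb D$. The latter is bounded below, by the minimum principle. After adding a constant it majorises $J_{\nu_i}^{1/2}$ on all of $\mathbb D$, and Lemma 3(i) applies.

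In the case of a puncture $b$, Bôcher's theorem gives $H=O(\log|z|)$ at infinity, so Lemma 3(ii) applies. In the original coordinate, the resulting $Q_k$ is at most $C\log(5/|z-b|)$, which is harmonic in $\Omega$. This proves (9).

### 4.3. Necessity

Assume (9). Call a family of points $a_j\in\Omega$ *separated* if the discs $D_j=D(a_j,\delta(a_j)/2)$ are disjoint and omit $0$. For a finite separated family put
$$r_j=\delta(a_j)/4,\qquad B_j=\overline{D(a_j,r_j)},\qquad y_j=J_\nu^{1/4}(a_j).$$
Choose a smoothly bounded domain $G\Subset\Omega$ containing $0$ and all $\overline{D_j}$, so large that $g_G(a_j)\ge\frac12g_\Omega(a_j)$ for every $j$. The constants below depend neither on the family nor on $G$.

**Step 1: moving harmonic measure into holes.** Let $S$ be any set of indices and $D=G\setminus\bigcup_{j\in S}B_j$. Let $\omega_D$ be harmonic measure at $0$, and put $\omega_j=\omega_D(\partial B_j)$. We claim that
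$$\sum_{j\in S}\omega_jy_j\le C.\tag{11}$$

By Harnack's inequality, $g_D$ is comparable to a constant on the circle $|\zeta-a_j|=3r_j/2$. By the maximum principle, it is comparable to a multiple of $\log(|\zeta-a_j|/r_j)$ between this circle and $\partial B_j$. Taking normal derivatives, we see that $\omega_D|_{\partial B_j}$ dominates $c\,\omega_j$ times normalised arc length, with $c>0$ absolute.

For $T>0$ define
$$V(\zeta)=g_D(\zeta)-c\sum_{j\in S}\omega_j\min\Big(\log^+\frac{r_j}{|\zeta-a_j|},\,T\Big).\tag{12}$$
The subtraction moves a uniformly distributed mass $c\,\omega_j$ from $\partial B_j$ to a smaller concentric circle. The resulting measure is still positive, so $V\in\mathcal P$. Since $g_D=0$ on the holes, $V^-$ is exactly the subtracted term. Apply (9) and let $T\to\infty$ to get (11).

**Step 2: a superharmonic majorant.** Let
$$p_j(z)=g_G(z,a_j)-\log^+\frac{r_j}{|z-a_j|}.$$
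This is the Green potential in $G$ of normalised arc length on $\partial B_j$. The matrix $(p_i(a_j))$ is symmetric with positive entries. Therefore
$$\tfrac12\sum_{i,j}p_i(a_j)x_ix_j-\sum_jy_jx_j$$
attains its minimum on $\{x:x_j\ge0\text{ for all }j\}$. For a minimiser put $s=\sum x_jp_j$ and $S=\{j:x_j>0\}$. The first-order conditions say that
$$s(a_j)\ge y_j\ \text{ for all }j,\qquad s(a_j)=y_j\ \text{ for }j\in S.$$

On $B_j$, the function $s$ equals $x_j\log2$ plus a function that is nonnegative and harmonic in $D_j$. Harnack's inequality gives $s\le3s(a_j)$ on $B_j$. Also $s$ is harmonic in $G\setminus\bigcup_{j\in S}B_j$ and vanishes on $\partial G$. By (11),
$$\tfrac12\sum_jx_jg_\Omega(a_j)\le s(0)\le3\sum_{j\in S}\omega_jy_j\le C.\tag{13}$$

**Step 3: a harmonic majorant.** A passage of this kind from superharmonic to harmonic majorants appears, for the disc, in [BNT]. We claim that for each $a\in\Omega\setminus\{0\}$ there is a positive harmonic $H_a$ on $\Omega$ with
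$$H_a(z)\ge P_a(z):=g_\Omega(z,a)-\log^+\frac{\delta(a)}{4|z-a|},\qquad H_a(0)\le Cg_\Omega(a).$$
Since $\Omega\subset\mathbb D$, we have $P_a(z)\le\log\big(2/\max\{|z-a|,\delta(a)/4\}\big)$. There are three cases.

- If $a$ lies in a fixed compact subset of $\Omega$, take $H_a$ constant.
- If $a$ is near a puncture $b$, take $H_a=\log(10/|z-b|)$. Here $g_\Omega(a)$ is bounded below by a positive constant, because punctures are removable for the Green function.
- If $a$ is near a boundary circle, let $\Omega'\supset\Omega$ be the disc on the sphere bounded by that circle. Let $\Pi$ be its Poisson kernel with pole at the boundary point nearest to $a$. The analogue of $P_a$ for $\Omega'$ dominates $P_a$. It is at most $C$ on $\overline{D(a,\delta(a)/4)}$, where $\delta(a)\Pi\ge c$. By the maximum principle, $H_a=C'\delta(a)\Pi$ dominates $P_a$. Hopf's lemma gives $H_a(0)\le C\delta(a)\le C''g_\Omega(a)$.

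Now $H=\sum x_jH_{a_j}$ satisfies $H(a_j)\ge y_j$ for all $j$, and $H(0)\le C$ by (13). By Harnack compactness, such a nonnegative harmonic $H$ also exists for every infinite separated family.

**Step 4: covering.** Decompose $\Omega$ into Whitney squares $R$. In each choose $a_R$ with $J_\nu^{1/4}(a_R)\ge\frac12\sup_RJ_\nu^{1/4}$. The supremum is finite because $M$ is locally bounded.

Only finitely many of the discs $D(a_R,\delta(a_R)/2)$ contain $0$, and each disc meets a bounded number of the others. So, apart from finitely many points, the $a_R$ split into finitely many separated families. Add the corresponding harmonic functions. By Harnack's inequality on each square, a multiple of this sum plus a constant majorises $J_\nu^{1/4}$. Statement 3 now follows from (10).

### 4.4. An infinitely connected counterexample

In $\mathbb D$ take $a_k=1-10^{-k}$ and $r_k=10^{-k}/4$ for $k\ge1$. Let $W_k$ be the function (12) for the single hole $B_k$, with $T=1$. For $0<\eta_k<r_k/2$, remove from $\mathbb D$ a finite $\eta_k$-dense subset of the circle $|\zeta-a_k|=r_k+\eta_k$. Do this for all $k$, and call the resulting domain $\Omega$.

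Let $\nu_M$ have density $(r_k+\eta_k-|\zeta-a_k|)^{-2}$ on each $B_k$ and vanish elsewhere. This density is at most $4\delta(\zeta)^{-2}$, so $J_M$ is bounded. On the other hand, $\int W_k^-d\nu_M$ diverges logarithmically as $\eta_k\to0$. Choose $\eta_k$ so that it exceeds $k$.

Let $p$ be the sum of $g_{\mathbb D}(\cdot,e)$ over the finitely many removed points $e$ in $\operatorname{supp}W_k$. Take $t>0$ so small that $W_k>tp$ on the circle $|\zeta-a_k|=r_k+\eta_k/2$. Define $V=W_k-tp$ inside this circle and $V=(W_k-tp)^+$ outside it. Then $V$ belongs to the class $\mathcal P$ of $\Omega$, and $V^-\ge W_k^-$. So (9) fails, although statement 3 holds. ∎

## 5. Proof of Theorem 3 and the Corollary

**Sufficiency.** Let $Z$ be a zero subset for $\operatorname{Hol}(\Omega;M)$, and let $f_Z$ be a holomorphic function with zero sequence $Z$. Then $u=\log|f_Z|$ satisfies (S). If $\gamma(M,N)<\infty$, take $h$ from Theorem 1(a), and let $\tilde h$ be a harmonic conjugate. The function $f_Ze^{h+i\tilde h}$ has zero sequence $Z$ and lies in $\operatorname{Hol}(\Omega;N)$. This proves (a), and the argument works equally on $\mathbb C$. Part (b) follows from Theorem 2.

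In (c), $M$ is locally bounded. By Lemma 3(ii) and Theorem 1(d), $\gamma(M,N)<\infty$ for $N=M+q\log(2+|z|)$ and some positive integer $q$. Let $Z$ be contained in the zero sequence of a nonzero $f\in\operatorname{Hol}(\mathbb C;M)$. If $f$ has only finitely many other zeros, divide them out. Otherwise add $q$ of them to $Z$, and realise the enlarged sequence as the zero set of some $g\in\operatorname{Hol}(\mathbb C;N)$. Dividing $g$ by the polynomial of degree $q$ with those zeros gives a member of $\operatorname{Hol}(\mathbb C;M)$ with zero sequence $Z$.

**Converses of (a) and (b).** Let $f_1,\dots,f_n$ generate $M$. For $a$ on the unit sphere of $\mathbb C^n$, with normalised surface measure $da$, put $f_a=\sum a_jf_j$. By the Cauchy–Schwarz inequality and unitary invariance, there are constants $C_0,C_1$ such that for all $z$,
$$M(z)+C_0-\log|f_a(z)|\ge0,\qquad\int\big(M(z)+C_0-\log|f_a(z)|\big)\,da\le C_1.\tag{14}$$

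Suppose every zero subset for $\operatorname{Hol}(\Omega;M)$ is a zero set for $\operatorname{Hol}(\Omega;N)$. If $f_a(0)\ne0$, then (3) is solvable for every piece of $\log|f_a|$. By Theorem 1(c) and (5),
$$\Gamma(a):=\sup_{V\in\mathcal P_b}\Big(\int\log|f_a|\,d\mu_{V^+}-\int N\,d\mu_V\Big)=\log|f_a(0)|+\gamma(\log|f_a|,N)<\infty.$$
By (5) and Hurwitz's theorem, each expression in the supremum is continuous on $\{a:f_a(0)\ne0\}$. So $\Gamma$ is measurable, and $\Gamma\le C_2$ on some set $A$ of positive measure $|A|$.

By (14), the average of $\log|f_a(z)|$ over $A$ is at least $M(z)+C_0-C_1/|A|$. Averaging the inequality $\Gamma\le C_2$ therefore gives
$$\int M\,d\mu_{V^+}-\int N\,d\mu_V\le C_2-C_0+C_1/|A|\qquad(V\in\mathcal P_b).$$
Hence $\gamma(M,N)<\infty$. This is the converse of (a). With $N=M$, Theorem 2 gives the converse of (b).

**Converse of (c).** Let $\Omega'=\mathbb C\setminus\overline{D(3,1)}$, which is doubly connected and has a Green function. If $\operatorname{Hol}(\mathbb C;M)$ is hereditary, then by restriction (3) is solvable on $\Omega'$, with $N=M$, for every piece of $\log|f_a|$. The averaging argument used only this, so $\gamma(M,M)<\infty$ on $\Omega'$.

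By Theorem 2 and (10), the function $J^{3/4}_{\nu_M}$ computed in $\Omega'$ has a positive harmonic majorant. By Bôcher's theorem this majorant is $O(\log|z|)$ at infinity. For large $|z|$ it dominates $J_M$ computed in $\mathbb C$. Finally, $J_M$ is locally bounded because $M$ is. ∎

**Proof of the Corollary.** Abakumov and Doubtsov proved the following for continuous, nondecreasing, unbounded radial $M$.

- On $\mathbb D$, $M$ is finitely generated if it is convex in $\log r$ [AD1, Theorem 1.2].
- On $\mathbb C$, $M$ is finitely generated if $M(e^t)$ differs by a bounded amount from a maximum of affine functions with nonnegative integer slopes [AD2, Theorem 2].

Bounded weights are trivially finitely generated.

On $\mathbb D$, a nonnegative radial function has a harmonic majorant exactly when it is bounded. So heredity is equivalent to boundedness of $J_M$. If $J_M$ is bounded, then (10) and a covering give $rM_-'(r)=\nu_M(D(0,r))=O(1/(1-r))$, which implies (2). Conversely, $rM_-'(r)$ is nondecreasing, so (2) gives $M_-'(r)=O(1/(1-r))$ as $r\to1$. Then $J_M(r)\le M(\frac{1+r}2)-M(r)$ is bounded.

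For $M=(\log^+|z|)^\beta$ we have $\Delta M=\beta(\beta-1)|z|^{-2}(\log|z|)^{\beta-2}$ when $|z|>1$. Hence $J_M=O(\log|z|)$ exactly when $\beta\le3$. For $\beta>3$, the second derivative of $t^\beta$ is eventually at least $1$. So $(t^+)^\beta$ differs by a bounded amount from the maximum of its tangent lines with integer slopes, and $M$ is finitely generated. Apply Theorem 3(c) and its converse. ∎

## 6. Proof of Theorem 4

By [KR, Theorems 1 and 5], (4) implies heredity. Assume that (4) fails. We construct a zero subset that is not a zero set. As in [H], the zeros lie on regular polygons. Selected vertices of regular polygons are also used, in a different way, in [ACP].

### Step 1: the weight

Let $I_p(r,g)$ be the $L^p$ mean of $g$ on $|z|=r$. Normalise so that $\|g\|^p=\int I_p(r,g)^p\,d\kappa(r)$, where $\kappa$ is the probability measure proportional to $r\omega(r)\,dr$. For $x\ge0$ put
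$$m_x=\int r^xd\kappa,\qquad\psi(x)=-\tfrac1p\log m_{px}.$$
Then $\|z^n\|=e^{-\psi(n)}$. The function $\psi$ is concave, strictly increasing and unbounded, with $\psi(0)=0$ and $\psi(x)=o(x)$. For $t<0$ put
$$\ell_n(t)=\psi(n)+nt,\qquad\Phi(t)=\max_{n=0,1,\dots}\ell_n(t).$$
Let $n(t)$ be the largest maximising index, which is the right derivative of $\Phi$. Both $\Phi(t)$ and $n(t)$ increase to $\infty$ as $t\uparrow0$. By concavity, the index $k$ is maximising at $\tau_k=\psi(k)-\psi(k+1)$, and $\tau_k\uparrow0$.

By Hardy's convexity theorem, for each $g\not\equiv0$ and $t<0$ there is $x\ge0$ with $I_p(r,g)\ge I_p(e^t,g)\,r^xe^{-xt}$ for all $0<r<1$. Integrating in $r$ and rounding $x$ up to an integer gives
$$I_p(e^t,g)\le e^{\Phi(t)+|t|}\|g\|.\tag{15}$$
In particular, norm convergence implies locally uniform convergence, and $A^p_\omega$ is complete.

For a positive integer $m$ put
$$t_1=-\frac3m,\quad t_2=-\frac2m,\quad t_*=-\frac3{2m},\quad t_3=-\frac1m,\qquad \Delta_m=\frac{n(t_*)-n(t_2)}m.$$
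We claim that
$$\limsup_{m\to\infty}\Delta_m=\infty.\tag{16}$$

Suppose not, and put $y(x)=n(-2/x)$. Taking $m=\lceil3x/4\rceil$ gives $y(x)\le y(4x/5)+Cx$ for $x\ge20$, so $y(x)=O(x)$. Thus $k\le n(\tau_k)\le C/|\tau_k|$ for large $k$, that is, $\psi(k+1)-\psi(k)=O(1/k)$. Hence $\psi(2x)-\psi(x)$ is bounded, and $m_x\le Km_{2x}$ for some $K\ge1$ and all $x>0$.

Splitting the integral for $m_{2x}$ at $r^x=1/(2K)$ now gives
$$m_{2x}\le2\kappa\{r:r^x\ge1/(2K)\}.$$
Given $\rho\in[\frac12,1)$, choose $x$ with $(\frac{1+\rho}2)^x=1/(2K)$. Since $\rho\ge(\frac{1+\rho}2)^3$,
$$\kappa[\rho,1)\le\rho^{-2x}m_{2x}\le2(2K)^6\,\kappa\big[\tfrac{1+\rho}2,1\big).$$
This gives (4), a contradiction. So (16) holds.

### Step 2: a test function on three circles

Let
$$(\lambda_1,\lambda_2,\lambda_3)=\frac{(1,\ 2\cosh1,\ 1)}{2+2\cosh1},$$
and define
$$V_m(e^{t+i\theta})=\sum_{j=1}^3\lambda_j(t_j-t)^++\frac{\lambda_1}m\sinh\big((1-m|t-t_2|)^+\big)\cos m\theta.$$
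This function is continuous on $\mathbb C\setminus\{0\}$ and harmonic off the three circles $t=t_j$. The jumps of $\partial_tV_m$ across these circles are
$$\lambda_1(1+\cos m\theta),\qquad\lambda_2(1-\cos m\theta),\qquad\lambda_3(1+\cos m\theta).$$
They are nonnegative. Also $V_m+t$ is constant for $t<t_1$, and $V_m=0$ for $t\ge t_3$. So $V_m\in\mathcal P$, and the three jumps are the densities of $\mu_{V_m}$ with respect to $d\theta/2\pi$.

Put $\Sigma_m=\sum_j\lambda_j\Phi(t_j)$. Let $g\in A^p_\omega$ with $g(0)\ne0$. Formula (5), Jensen's inequality on each circle, and (15) give
$$\sum_{g(\zeta)=0}V_m(\zeta)\le\Sigma_m+C_g\qquad\text{for all }m.\tag{17}$$

Note that $V_m\ge0$ for $t\le t_1$, and $|V_m|\le C/m$ for $t\ge t_1$. For $t_2\le t\le t_*$ we have
$$V_m=\frac{\lambda_1}m(x+\sinh x\cos m\theta),\qquad x=m(t_3-t)\in[\tfrac12,1].$$
Let $v_m(t)$ be the angular mean of $V_m^-$. Since $\sinh x>x$, there is an absolute constant $c_0>0$ with
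$$v_m(t)\ge c_0/m\qquad(t_2\le t\le t_*).\tag{18}$$

### Step 3: polynomial blocks

**Lemma 4.** *Given $\eta,T>0$, there are arbitrarily large $m$ for which some polynomial $P$, with $P(0)=1$ and all zeros in $\mathbb D$, satisfies*
$$\|P-1\|<\eta,\qquad\sum_{P(\zeta)=0}V_m^+(\zeta)\ge\Sigma_m+T.$$

*Proof.* Fix $A>0$, and take $m$ so large that $\Phi(t_1)>A$. Put
$$L(t)=\max\Big(0,\ \max_{\tau\in\{t_1,t_2,t_*,t_3\}}\ell_{n(\tau)}(t)-A\Big).$$
Then $L\le\max(0,\Phi-A)$ for $t<0$. At each of the four points $\tau$, the function $L$ has value $\Phi(\tau)-A$ and right derivative $n(\tau)$. Write
$$L(t)=\sum_{j=1}^qk_j(t-s_j)^+,\qquad s_1<\dots<s_q,$$
with $q\le4$ and positive integers $k_j$. We have $s_1<t_1$, $k_1=n(t_1)$, and $t_1\le s_j\le t_3$ for $j\ge2$. Moreover
$$\sum_{t_2<s_j\le t_*}k_j=m\Delta_m.$$

Place a regular $k_j$-gon on the circle $|z|=e^{s_j}$. Rotate it, by an angle $\alpha_j$, so that the sum of $V_m^+$ over its vertices is at least the average of this sum over all rotations. That average equals
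$$k_j\Big(\sum_{l=1}^3\lambda_l(t_l-s_j)^++v_m(s_j)\Big).$$
By (18), the total over all the polygons is at least
$$\sum_{l=1}^3\lambda_lL(t_l)+c_0\Delta_m=\Sigma_m-A+c_0\Delta_m.$$

Discard the polygons with $j\ge2$ and $k_j<m$. This lowers the total by at most an absolute constant $C$, since $|V_m|\le C/m$ for $t\ge t_1$. Let
$$P(z)=\prod_{j\text{ retained}}\Big(1-(ze^{-s_j-i\alpha_j})^{k_j}\Big).$$
Then $P-1$ is a sum of at most $15$ monomials $cz^k$. Each has $k\ge\min(m,n(t_1))$ and satisfies $|c|e^{kt}\le e^{L(t)}$ for all $t$. Taking $t=\tau_k$ gives
$$\|cz^k\|=|c|e^{k\tau_k-\Phi(\tau_k)}\le\max\big(e^{-\Phi(\tau_k)},e^{-A}\big).$$
For large $m$ the right side equals $e^{-A}$, so $\|P-1\|\le C_pe^{-A}$.

Choose $A$ with $C_pe^{-A}<\eta$. Then use (16) to choose $m$ as large as desired with $c_0\Delta_m\ge A+C+T$. ∎

### Step 4: assembling the blocks

Set $F_0=1$ and $m_0=1$. Inductively, apply Lemma 4 with $T=l$ to obtain $P_l$ and $m_l>m_{l-1}$, and put $F_l=F_{l-1}P_l$. The polynomial $F_{l-1}$ is bounded on $\mathbb D$. So, by taking $\eta$ small and $m_l$ large, we can ensure that

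- $\|F_l-F_{l-1}\|\le2^{-l}$;
- $P_l$ has no zeros in $|z|\le e^{-1/m_{l-1}}$;
- all zeros of $F_{l-1}$ lie in $|z|<e^{-3/m_l}$.

Then $F_l$ converges, in $A^p_\omega$ and locally uniformly, to a function $F$ with $F(0)=1$. It vanishes at all zeros of all the $P_l$, with multiplicity. Hence
$$Z=\bigcup_l\{\zeta:\ P_l(\zeta)=0,\ V_{m_l}(\zeta)>0\}$$
is a zero subset for $A^p_\omega$, and $0\notin Z$.

The function $V_{m_l}$ is nonnegative at the zeros of the earlier blocks and vanishes at the zeros of the later ones. Therefore
$$\sum_{\zeta\in Z}V_{m_l}(\zeta)\ge\sum_{P_l(\zeta)=0}V_{m_l}^+(\zeta)\ge\Sigma_{m_l}+l\qquad\text{for every }l.$$
By (17), no $g\in A^p_\omega$ has zero sequence $Z$. ∎

**What remains open.** We have no geometric criterion on infinitely connected domains, where Theorem 1 still applies but the condition of Theorem 2 is not sufficient. The converses in Theorem 3 are proved only for finitely generated weights.
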